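# Limiting spectra of banded Toeplitz matrices: realization of arbitrary plane graphs and classification of the stable ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of large banded Toeplitz matrices condense on a connected plane graph and have a non-atomic limiting distribution. We solve the corresponding inverse problem in three parts.

In the first part we prove that, up to a homeomorphism of the plane, every connected plane graph occurs, together with every non-atomic probability measure of full support on it. This answers a question of Tai and Lee.

In the second part we find the restrictions on graphs that persist under perturbation of the matrix entries.

In the third part we show, by pasting Riemann surfaces, that these restrictions are sufficient. This classifies the stable limiting spectra as graphs on the sphere and, for Hessenberg matrices, as graphs in the plane.

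## 1 Introduction and summary

Our subject is the shape of the set on which the eigenvalues of a large banded Toeplitz matrix accumulate. We begin by recalling the classical results. A **symbol** is a Laurent polynomial
$$b(z)=\sum_{j=-r}^{s}b_jz^j,\qquad r,s\ge1,\quad b_{-r}b_s\ne0 ;$$
those with given $r,s$ form the set $\mathcal L_{r,s}$. Order the roots of $b(z)=\lambda$ so that $|z_1(\lambda)|\le\dots\le|z_{r+s}(\lambda)|$.

Schmidt and Spitzer [SS] proved that the spectra of the matrices $(b_{j-k})_{j,k=1}^n$ converge to
$$\Lambda(b)=\{\lambda:\ |z_r(\lambda)|=|z_{r+1}(\lambda)|\},$$
which is a finite union of arcs. Ullman [U2] proved that $\Lambda(b)$ is connected. Hirschman [H] proved that the normalized eigenvalue counting measures converge to
$$\mu_b=\frac1{2\pi}\Delta\sum_{j>r}\log|z_j(\lambda)|,\tag{1.1}$$
a non-atomic probability measure with support $\Lambda(b)$. See also [BG, Ch. 11] and [DK].

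These theorems leave open which graphs and measures actually occur. The complement of $\Lambda(b)$ can have any number of components [BG, Ch. 11], and the possible shapes have been listed for matrices with four diagonals [BGGK].

In physics, $\Lambda(b)$ is the open-boundary spectrum of a one-band non-Hermitian lattice. Its vertices and transitions are studied in [XH], large collections of examples are computed in [Y+], and numerical inverse design is considered in [YT+]. Tai and Lee [TL] ask: "For a given spectral graph topology, can one always find a local parent Hamiltonian?" This is easy if one allows a separate uncoupled band for every edge, because the symbol $p(z+1/z)$ has limiting spectrum $p([-2,2])$. The difficulty is to obtain a whole graph from a single symbol.

### 1.1 Arbitrary graphs and distributions

Theorem 3.1 says that the three classical theorems contain all the topological restrictions. Every connected plane graph, with any non-atomic probability measure of full support, is carried to a pair $(\Lambda(b),\mu_b)$ by a homeomorphism of the plane which moves the graph arbitrarily little. The degrees of the vertices, the cycles, and the fraction of eigenvalues on each edge can therefore all be prescribed exactly.

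To obtain the symbol we cut the graph open to a tree, walk around the tree, and smooth the walk with an explicit kernel.

### 1.2 Stable spectra

Call $b\in\mathcal L_{r,s}$ **stable** if all nearby symbols in $\mathcal L_{r,s}$ have limiting spectra of the same topological type. Theorem 5.1 gives two classifications.

- On the sphere, the stable spectra are the connected graphs with vertices of degree 1 and 3, except for the circle.
- For Hessenberg matrices ($s=1$), a plane graph of this kind is a stable spectrum exactly when some edge has the unbounded face on both sides.

Here we first build a Riemann surface over the $\lambda$-plane and then uniformize it. Pasting plane pieces to prescribe a graph is a classical method [St]; Bertola and Mo [BM] used it to make zeros of complex orthogonal polynomials condense on prescribed trivalent forests. Describing a limit set by ties between the largest preimages goes back to Ullman's work on Faber polynomials [U1]. The additional difficulty in our problem is to produce cycles. We give each face a sheet of its own and connect the sheets by thin channels.

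## 2 Notation and main tools

A **plane graph** is a nonempty finite union of Jordan arcs meeting only at endpoints. Its **vertices** are the points of degree different from 2, and those of degree 1 are **leaves**. Loops and multiple edges are allowed. Two plane graphs have the same **type** if an orientation-preserving homeomorphism of $\mathbb C$ carries one to the other.

**Lemma 2.1.** *Let $G$ be a connected plane graph. Every embedding $\psi:G\to\mathbb C$ that is uniformly close enough to the inclusion extends to an orientation-preserving homeomorphism of $\mathbb C$.*

**Proof.** The cyclic order of three edges at a vertex is detected by the winding number of $\psi(x)-\psi(y)$ as two distinct points $x,y$ are exchanged twice inside the tripod. Hence $\psi$ preserves all cyclic orders. By the Schoenflies theorem it then extends to an orientation-preserving homeomorphism of the sphere [MT].

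A face is bounded exactly when its boundary walk, taken with the face on the left, has positive winding number about some point. This property also survives small perturbations. So the unbounded faces correspond, and the extension can be chosen to fix $\infty$. **Q.E.D.**

**Heights and index.** Put $z=e^{-2\pi i\zeta}$ and regard symbols as functions of $\zeta\in\mathbb C/\mathbb Z$. We call $\operatorname{Im}\zeta=\frac1{2\pi}\log|z|$ the **height**.

If $b=\lambda$ has no root of height $t$, let $\operatorname{ind}(\lambda,t)$ be the winding number of $b-\lambda$ along the positively oriented circle $|z|=e^{2\pi t}$. This makes sense for any function holomorphic near that circle. It is unchanged by small perturbations of $b$ and $\lambda$, and as $t$ grows it increases by the number of roots passed. For a symbol it equals the number of roots below height $t$, minus $r$. Therefore
$$\lambda\notin\Lambda(b)\iff \operatorname{ind}(\lambda,t)=0\ \text{ for some }t.\tag{2.1}$$

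Suppose the index is $-m<0$ at one level and positive at a higher level. Then $\lambda\in\Lambda(b)$ exactly when the $m$-th and $(m+1)$-th lowest roots between these levels have equal heights.

**Regular points.** For $\lambda\in\Lambda(b)$, the roots of modulus $|z_r(\lambda)|$ are called **critical**. We say that $\lambda$ is **regular** in the following three cases, where primes denote $d/d\lambda$.

- **(E)** There are exactly two critical roots, both simple, and $\zeta_1'\ne\zeta_2'$. Then $g=\zeta_1-\zeta_2$ is a local coordinate, and locally $\Lambda(b)=\{g\in\mathbb R\}$.
- **(L)** The only critical root is a double root. Then $g=(\zeta_1-\zeta_2)^2$ is a local coordinate, and locally $\Lambda(b)=\{g\ge0\}$.
- **(Y)** There are exactly three critical roots, all simple, and $\zeta_1',\zeta_2',\zeta_3'$ are not collinear. Then $g=(\operatorname{Im}(\zeta_1-\zeta_2),\operatorname{Im}(\zeta_2-\zeta_3))$ is a local diffeomorphism. Depending on the index, $\Lambda(b)$ is the set where the largest, or the set where the smallest, of the three heights is attained at least twice. In the coordinate $g$ it is a fixed union of three rays.

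In case (E) the sum in (1.1) is a harmonic function plus $\pi|\operatorname{Im}g|$. Thus along the arc
$$d\mu_b=|d(\zeta_1-\zeta_2)|.\tag{2.2}$$

**Lemma 2.2.** *Let $G$ be a connected plane graph, each neighbourhood of which contains $\Lambda(b_n)$ for large $n$. Suppose that near each point of $G$ we have $G=g^{-1}(S)$ and $\Lambda(b_n)=g_n^{-1}(S)$. Here $S$ is a line, a ray or three rays with a common origin, $g$ is a smooth diffeomorphism, and $g_n\to g$ in $C^1$. Then $\Lambda(b_n)$ has the type of $G$ for large $n$.*

**Proof.** Near the vertices, map $G$ to $\Lambda(b_n)$ by $g_n^{-1}\circ g$. Over the remaining compact parts of the edges, $\Lambda(b_n)$ is a small normal graph by the implicit function theorem. Matching the parametrizations on the overlaps gives homeomorphisms $G\to\Lambda(b_n)$ that converge to the inclusion. Apply Lemma 2.1. **Q.E.D.**

## 3 Part I: realization of an arbitrary weighted graph

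**Theorem 3.1.** *Let $G$ be a connected plane graph, $\nu$ a non-atomic probability measure with support $G$, and $\delta>0$. There are a symbol $b$ and an orientation-preserving homeomorphism $\psi$ of $\mathbb C$ such that*
$$\psi(G)=\Lambda(b),\qquad \psi_*\nu=\mu_b,\qquad |\psi(\lambda)-\lambda|<\delta\quad(\lambda\in G).$$

The proof occupies this section.

### 3.1 The walk

Give each arc of $G$ the length prescribed by $\nu$. Choose finitely many **cut points** inside edges so that cutting at them turns $G$ into a tree $T$. Each cut point yields two leaves of $T$. Vertices and cut points will be called **special**.

Choose an embedding $f:G\to\mathbb C$, as close to the inclusion as we wish, with these properties:

- it is a smooth immersion on each edge, with respect to the length just defined;
- it is affine near each cut point and near each end of each edge;
- at a vertex of degree $k\ge3$ the edges leave with equal speeds and equal angles $2\pi/k$.

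To obtain $f$, take a piecewise linear approximation [Mo, §6], redraw it in small discs about the vertices, and round the other corners. The map $f$ is bi-Lipschitz.

Walk once around $T$ with speed 2, leaving each vertex along the next edge in clockwise order. The image of this walk under $f$ is a Lipschitz curve $\gamma:\mathbb R/\mathbb Z\to f(G)$. An edge of $T$ of mass $m$ is traversed once in each direction, in time $m/2$ each. Since $\gamma$ factors through a tree, it has winding number zero about every point outside $f(G)$.

Let $p$ be the image of a special point, and let $x_j$ be the times at which $\gamma$ visits $p$. For small $x$ and some $\beta\neq0$, the difference $\gamma(x_j+x)-p$ equals
$$\begin{array}{ll}
\beta|x| &\text{at a leaf of }G\text{ (one visit)},\\
\pm\beta|x| &\text{at a cut point (two visits)},\\
\beta e^{2ij\varphi}(|x|\cos\varphi-ix\sin\varphi)&\text{at a vertex of degree }k\ge3,
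\end{array}\tag{3.1}$$
where $\varphi=\pi/k$ and $0\le j<k$. Call the times in the first two lines **tips**. At a tip, write the difference as $\beta_j|x|$.

### 3.2 The symbols

Let $K(\zeta)=\frac12(1+\zeta^2)^{-3/2}$ and $K_\varepsilon(\zeta)=\varepsilon^{-1}K(\zeta/\varepsilon)$. Convolution with $K$ along $\mathbb R$ fixes affine functions and sends $|x|$ to $\sqrt{1+\zeta^2}$, for $|\operatorname{Im}\zeta|<1$.

Fix a smooth even function $\chi$ on $\mathbb R/\mathbb Z$ that equals 1 near 0 and is supported where (3.1) holds. Put
$$B_\varepsilon=K_\varepsilon*\Big(\gamma-\varepsilon\sum_{\text{tips}}\beta_j\chi(\cdot-x_j)\Big).$$
This function is 1-periodic and holomorphic for $|\operatorname{Im}\zeta|<\varepsilon$.

Consider the conditions
$$\begin{aligned}&b(x_j)=p,\quad b'(x_j)=0&&\text{at the tips},\\ &b(x_j-i\varepsilon\cos\varphi)=p&&\text{at the visits to vertices of degree }k\ge 3.\end{aligned}\tag{3.2}$$
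The convolutions of the local expressions satisfy them exactly, and $K_\varepsilon=O(\varepsilon^2|\zeta|^{-3})$ away from 0. So $B_\varepsilon$ satisfies them up to errors $O(\varepsilon^2)$.

Take a partial Fourier sum within $\varepsilon^3$ of $B_\varepsilon$ on $|\operatorname{Im}\zeta|\le\varepsilon(1-\varepsilon)$. The nodes in (3.2) tend to distinct points. By Hermite interpolation we can therefore add a trigonometric polynomial of fixed degree, with coefficients $O(\varepsilon^2)$, so that (3.2) holds exactly. Call the resulting Laurent polynomial $b_\varepsilon$.

For each $a<1$ we have
$$|b_\varepsilon(x+it)-\gamma(x)|\le C_a\varepsilon\qquad(|t|\le a\varepsilon).\tag{3.3}$$
In particular $\operatorname{ind}(\lambda,0)=0$ whenever $\operatorname{dist}(\lambda,f(G))>C_0\varepsilon$. We shall see that the index takes both signs, so $b_\varepsilon$ is a symbol. By (2.1), it remains only to examine discs of radius $O(\varepsilon)$ centred on $f(G)$.

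### 3.3 Local models

Let $\varepsilon\to0$ along a sequence, and let $p=p_\varepsilon\in f(G)$. After passing to a subsequence and moving $p$ by $O(\varepsilon)$, one of two cases holds. Either $p$ is a fixed special point, or its distance from the special points, divided by $\varepsilon$, tends to infinity.

By (3.3) and the bi-Lipschitz property, the roots of $b_\varepsilon=p+O(\varepsilon)$ in $|\operatorname{Im}\zeta|\le a\varepsilon$ lie within $O(\varepsilon)$ of the times $x_j$ at which $\gamma$ visits $p$.

By dominated convergence, the functions $(b_\varepsilon(x_j+\varepsilon\zeta)-p)/\varepsilon$ converge locally uniformly in $|\operatorname{Im}\zeta|<1$. Up to a common nonzero factor, the limits and the limit $S$ of the rescaled graph are as follows.

| Point | Limit functions | $S$ |
|---|---|---|
| ordinary | $c\pm\zeta$, with $c$ real | $\mathbb R$ |
| leaf | $\sqrt{1+\zeta^2}-1$ | $[0,\infty)$ |
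| cut point | $\pm(\sqrt{1+\zeta^2}-1)$ | $\mathbb R$ |
| vertex of degree $k\ge3$ | $e^{2ij\varphi}F(\zeta)$, $0\le j<k$ | the rays $\arg u=(2j+1)\varphi$ |

Here $u$ is the rescaled variable $\lambda$, the constant $c$ comes from the term with $\chi$, and
$$F(\zeta)=\cos\varphi\,\sqrt{1+\zeta^2}-i\zeta\sin\varphi .$$

In this subsection heights are also rescaled by $\varepsilon$. By Hurwitz's theorem, for bounded $u$ and small $\varepsilon$ the index can be found by counting roots of the limit functions. The count starts from the value 0 at height 0 and far from $S$. Denote the result by $I(u,t)$. If $I(u,t)=0$ for some $t$, a neighbourhood of $u$ misses the rescaled spectrum for small $\varepsilon$.

**Ordinary points and leaves.** In the first three models the limit functions map $\mathbb R$ into $S$. Hence $I(u,0)=0$ off $S$.

Consider $u\in S$, other than the origin of the leaf or cut-point model. There are exactly two roots of height 0, and the index jumps there from $-1$ to $1$. Up to sign their difference is $2(u-c)$ or $2\sqrt{u(u\pm2)}$, and has nonzero derivative. So case (E) holds, and the spectrum is an arc $C^1$-close to $S$.

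At the origin of the leaf model, case (L) holds with $g\to4u(u+2)$. By (3.2) the arc ends exactly at 0.

**Cut points.** Near $u=0$ there are four roots near height 0, and the index jumps from $-2$ to $2$. For $j=1,2$, write the roots belonging to the $j$-th visit as $m_j(u)\pm\sqrt{D_j(u)}$. The functions $m_j,D_j$ are holomorphic and vanish at 0 by (3.2). As $\varepsilon\to0$ we have $m_j\to0$ and $D_{1,2}\to u(u\pm2)$.

The four heights are $a_j\pm A_j$, where $a_j=\operatorname{Im}m_j$ and $A_j=|\operatorname{Im}\sqrt{D_j}|$. Since $D_1/D_2$ is close to $-1$, on a small fixed punctured disc we have
$$\max(A_1,A_2)\ge\tfrac12|u|^{1/2}>|a_1-a_2| .$$

Suppose, say, that $A_1\ge A_2$. Then $a_2$ lies strictly between $a_1-A_1$ and $a_1+A_1$. So the two middle heights coincide exactly when $A_2=0$. The spectrum is therefore $\{D_1\ge0\}\cup\{D_2\ge0\}$. These are two arcs leaving 0 in almost opposite directions, and their points other than 0 are of type (E).

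**Vertices.** For $\operatorname{Re}u\ge0$ put
$$h(u)=\sin\varphi\,\operatorname{Re}u-\cos\varphi\,\operatorname{Re}\sqrt{1-u^2},$$
where the square root has nonnegative real part.

**Lemma 3.2.**

1. *$F$ maps the strip $-\cos\varphi\le\operatorname{Im}\zeta\le0$ bijectively onto $\{\operatorname{Re}u\ge0,\ -\cos\varphi\le h(u)\le0\}$. On this strip $F'\neq0$ and $\operatorname{Im}\zeta=h(F(\zeta))$.*
2. *For $\rho>0$, the function $h(\rho e^{i\theta})$ is even in $\theta$ and has negative derivative for $0<\theta<\pi/2$.*
3. *For $\rho>0$ we have $-\cos\varphi<h(\rho e^{i\varphi})<0$.*

**Proof.** (1) Write $\zeta=i\sin w$ with $|\operatorname{Re}w|<\pi/2$. Then $F=\sin v$, where $v=w-\varphi+\pi/2$. Since $\operatorname{Im}\zeta=\sin(\operatorname{Re}w)\cosh(\operatorname{Im}w)$, on the strip we have $0\le\operatorname{Re}v\le\pi/2-\varphi$. There the sine is univalent with nonzero derivative, and
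$$\zeta=-i\cos(v+\varphi)=i\big(u\sin\varphi-\cos\varphi\sqrt{1-u^2}\big).$$
Conversely, a point $u$ of the stated set is not in $[1,\infty)$, where $h>0$. So $v=\arcsin u$ gives a preimage of height $h(u)$.

(2) Use the identity $2(\operatorname{Re}\sqrt q)^2=|q|+\operatorname{Re}q$. For $q=1-\rho^2e^{2i\theta}$ both terms on the right increase with $\theta$, while $\operatorname{Re}u$ has negative derivative.

(3) Let $q=-\rho^2e^{2i\varphi}$. This number is not real, and $\operatorname{Re}\sqrt q=\rho\sin\varphi$. The same identity and the triangle inequality give
$$\rho\sin\varphi<\operatorname{Re}\sqrt{1+q}\le\sqrt{1+\rho^2\sin^2\varphi}<1+\rho\sin\varphi .$$
Finally, $h(\rho e^{i\varphi})=\cos\varphi\,(\rho\sin\varphi-\operatorname{Re}\sqrt{1+q})$. **Q.E.D.**

Extend $\max(h,-\cos\varphi)$ to the left half-plane by the constant $-\cos\varphi$. The resulting function $h_0$ is continuous. Put $h_j(u)=h_0(e^{-2ij\varphi}u)$.

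By part (1), for $-\cos\varphi<t\le0$ the sum $I(u,t)+\#\{j:h_j(u)>t\}$ is independent of $t$ and locally constant in $u$. Evaluate it at $t=0$ and large positive $u$, using parts (2) and (3). This gives
$$I(u,t)=1-\#\{j:h_j(u)>t\}.\tag{3.4}$$

In the open sector $|\arg u-2j\varphi|<\varphi$, the function $h_j$ is strictly the largest and all the others are negative. Hence $I(u,t)=0$ for a suitable $t$.

At a point $u\ne0$ of $S$, exactly two of the $h_j$ are largest. Their common value lies in $(-\cos\varphi,0)$, and their angular derivatives have opposite signs. So case (E) holds, and the spectrum is again an arc $C^1$-close to $S$.

Near $u=0$ there are $k$ simple roots near height $-\cos\varphi$, and the index above them is 1. The spectrum is the set where their largest height is attained at least twice. By (3.2), all $k$ heights equal $-\cos\varphi$ at $u=0$.

Add $\cos\varphi$ to these heights and divide by $\rho=|u|$. The resulting functions of $\theta=\arg u$ are $C^1$-close to $\sin\varphi\cos(\theta-2j\varphi)$, uniformly for small $\rho$ and $\varepsilon$. Each small circle therefore contains exactly $k$ points of the spectrum. There is one near each ray, and it is a transversal crossing of two heights. These points form $k$ arcs of type (E) issuing from 0.

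### 3.4 End of the proof of Theorem 3.1

Every sequence of centres has a subsequence described by one of the four models. The conclusions of Section 3.3 therefore hold uniformly for small $\varepsilon$.

Thus, in the disc of radius $\varepsilon$ about a special point $p$, the set $\Lambda(b_\varepsilon)$ consists of one arc from $p$ for each branch of $f(G)$, and these arcs meet only at $p$. Elsewhere it is a normal graph of size $o(\varepsilon)$ over $f(G)$. So $\Lambda(b_\varepsilon)$ is obtained by replacing the image of each edge of $T$ by a nearby arc with the same ends. All interior points of these arcs are of type (E).

Take an edge of mass $m$. Along the corresponding arc, the critical roots $\zeta_1,\zeta_2$ stay within $O(\varepsilon)$ of the two passages of the walk. At the ends they tend to the nodes of (3.2). Their real parts therefore change by exactly $m/2$ and $-m/2$. The difference $\zeta_1-\zeta_2$ is real and strictly monotone, so by (2.2) the arc has mass exactly $m$.

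Map the edge to the arc by the homeomorphism that preserves mass and respects the ends. The same computation on initial subarcs shows that this map is within $O(\varepsilon)$ of $f$. Together these maps form an embedding $\psi$ of $G$ with image $\Lambda(b_\varepsilon)$ and $\psi_*\nu=\mu_{b_\varepsilon}$. It is as close to the inclusion as we wish, and Lemma 2.1 extends it to the plane. **Q.E.D.**

## 4 Part II: regular symbols and obstructions to stability

A symbol is **regular** if every point of its limiting spectrum is regular.

**Proposition 4.1.** *Regular symbols are stable, and they are dense in $\mathcal L_{r,s}$.*

**Proof.** Stability follows from (2.1) and Lemma 2.2, since the coordinates $g$ in (E), (L), (Y) depend continuously on the symbol.

Let $Z\subset\mathcal L_{r,s}$ be the semialgebraic set of symbols $p$ for which 0 is a non-regular point of $\Lambda(p)$. The non-regular symbols form the set $Z+\mathbb C$. It is thus enough to show that $Z$ has real codimension at least 3.

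Use the leading coefficient and the $N=r+s$ roots as parameters, now numbering the critical roots first. The derivative $\zeta_j'$ is a fixed multiple of $1/(z_j\,\partial_zp(z_j))$. Regularity can fail in three ways.

- *There are at least four critical roots, or there are three and two of them coincide* (counting multiplicity). Either case imposes three real conditions.
- *There are two simple critical roots and $\zeta_1'=\zeta_2'$.* This equation reads
$$(z_1/z_2)^{1-r}\prod_{j\ge3}\frac{z_1-z_j}{z_2-z_j}=-1.$$
It is impossible for $N=2$. For $N\ge3$ it determines $z_3$ from the other roots. Together with $|z_1|=|z_2|$ this gives three real conditions.
- *There are three simple critical roots with collinear $\zeta_j'$.* After clearing denominators, collinearity is a real-analytic equation on the connected manifold $|z_1|=|z_2|=|z_3|$, which has codimension 2. We must check that it is not an identity. Take $z_1,z_2,z_3$ to be the cube roots of unity, and choose $m\in\{1,2\}$ with $0\le r-m\le N-3$. Let $r-m$ other roots tend to 0 and the rest to $\infty$. After normalization $p\to z^{-m}(z^3-1)$, for which the $\zeta_j'$ form an equilateral triangle.

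This proves the codimension bound. **Q.E.D.**

**Proposition 4.2.** *If $b$ is stable, all vertices of $\Lambda(b)$ have degree 1 or 3, and $\Lambda(b)$ is not a Jordan curve. If moreover $s=1$, some edge has the unbounded face on both sides.*

**Proof.** By Proposition 4.1 we may assume that $b$ is regular. The assertion on degrees follows.

Let $\mathcal C$ be the set of all critical roots of all points of $\Lambda(b)$. Its complement in $\mathbb C\setminus\{0\}$ is the disjoint union of the open sets
$$O_-=\{z:\ |z|<|z_{r+1}(b(z))|\},\qquad O_+=\{z:\ |z|>|z_r(b(z))|\}.$$
These contain all small and all large $z$, respectively. So $\mathcal C$ separates 0 from $\infty$.

Suppose $\Lambda(b)$ is a Jordan curve. Then all its points are of type (E). Let $z_+$ be the critical root that becomes the larger one outside the curve, and $z_-$ the other. They trace two disjoint Jordan curves with union $\mathcal C$, so one of these curves separates 0 from $\infty$. The other lies on one side of it, and hence has a smaller maximal modulus or a larger minimal modulus. This contradicts $|z_+|=|z_-|$.

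Now let $s=1$. Let $R$ be the maximum of $|z_{r+1}|$ on $\Lambda(b)$, attained at $\lambda_0$. The connected set $\{|z|>R\}$ misses $\mathcal C$, so it lies in $O_+$. Since $s=1$, the image of $O_+$ misses $\Lambda(b)$. Hence $b$ maps $\{|z|>R\}$ into the unbounded face.

If $\lambda_0$ is of type (E) or (Y), each local sector of the complement at $\lambda_0$ is the set where one particular critical root is strictly the largest. Moving that root radially outwards shows that the sector belongs to the unbounded face. In case (L) the same argument applies to the only sector. So every edge at $\lambda_0$ has the unbounded face on both sides. **Q.E.D.**

## 5 Part III: reconstruction of stable symbols

Call a connected graph **admissible** if it is not a Jordan curve and all its vertices have degree 1 or 3.

**Theorem 5.1.**

1. *A graph on the sphere is carried to the limiting spectrum of a stable symbol by an orientation-preserving homeomorphism of the sphere if and only if it is admissible.*
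2. *A plane graph has the type of $\Lambda(b)$ for a stable symbol with $s=1$ if and only if it is admissible and some edge has the unbounded face on both sides.*

Necessity is Proposition 4.2 together with Ullman's theorem. Recall that a **bridge** is an edge with the same face on both sides. For sufficiency we construct a regular symbol whose spectrum has the type of a given admissible plane graph $G$ in two cases.

- **Case A:** a bridge $e_0$ borders the unbounded face. Here we obtain $s=1$.
- **Case B:** $G$ has no bridge.

These cases suffice, because on the sphere we may place $\infty$ in a face adjacent to a bridge if there is one. A single arc is realized by $z+1/z$, so we assume that $G$ has a trivalent vertex.

### 5.1 The sheets

Draw $G$ with smooth edges that are straight near the vertices and meet at angles $2\pi/3$. Surround each edge $e$ by a thin simply connected domain $L_e$, its **lens**, as follows.

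- At a trivalent end of $e$, the lens has a straight corner of opening $\pi/3$ bisected by $e$. Elsewhere its boundary is smooth.
- A leaf of $e$ lies inside $L_e$.
- The closures of different lenses meet only at trivalent vertices.

Corners at the same point are always counted separately. Removing the lenses from a face $\Phi$ of the sphere leaves a disc with corners of opening $\pi/3$. We call it the **core** of $\Phi$.

If both ends of $e$ are trivalent, take two copies of $L_e$. Glue one copy along one side to the core adjacent to that side. Glue the other copy in the same way along the other side.

If $e$ has a leaf, take the double cover of $L_e$ branched at the leaf. It has two corners and two sides. Glue one of these sides to the adjacent core.

Every lens sheet now has an **attached side** and a **free side**. The core of $\Phi$ together with its lens sheets is a closed disc $X_\Phi$ spread over the $\lambda$-sphere and bounded by free sides. Over each trivalent vertex lie three boundary points, the **nodes**. Near a node the surface is a half-disc made of three angles $\pi/3$.

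**The initial surface in case A.** Let $\Phi_0$ be the unbounded face and put $X_0=X_{\Phi_0}$. Call its whole boundary the **bottom**.

**The initial surface in case B.** All faces are now bounded by simple cycles. Choose a vertex $v$ on the unbounded face $\Phi_0$. Let $\Phi_0,\Phi_1,\Phi_2$ be the three faces at $v$; they are distinct.

From the cores of these three faces keep only a small circular sector at each corner. Each $X_{\Phi_i}$ becomes a closed chain in which sectors and lens sheets alternate.

For each of the three edges at $v$, detach its two sheets from the two sectors at $v$. Then glue each sheet, along its free side, to the sector from which the other sheet was detached. The chain that follows $\partial\Phi_0$ now passes through the sector at $v$ of a second face and continues along the boundary of the third. The three chains thus merge into one annulus $X_0$.

The annulus has two boundary components.

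- The **top** consists of the exposed parts of the attached sides and the circular arcs of the sectors not at $v$.
- The **bottom** consists of the exposed parts of the free sides and the circular arcs of the three sectors at $v$.

The nodes over $v$ lie on the top, and the surface is still a half-disc near each of them.

Let $U_i$ be the open region obtained from $\Phi_i$ by removing the closed lenses and the closed sectors not at $v$. The top projects onto the three Jordan curves $\partial U_i$, each traversed once. Away from $v$, the adjacent part of $X_0$ lies on the side opposite to $U_i$.

### 5.2 The channels

Call the faces used in $X_0$ **initial**. Order the other faces so that each face $\Psi$ shares an edge $e_\Psi$ with an initial or earlier face $\Phi$, its **parent**. We attach the discs $X_\Psi$ in this order.

The side of $L_{e_\Psi}$ facing $\Phi$ is a free side of $X_\Psi$. The surface already built also has a bottom arc facing the core of $\Phi$, namely:

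- the side of $L_{e_\Phi}$ facing $\Phi$, if $\Phi$ is not initial;
- a side of $L_{e_0}$, if $\Phi$ is initial in case A;
- the circular arc of the sector at $v$ in $\Phi$, if $\Phi$ is initial in case B.

Join these two arcs by a smooth simple path in the core of $\Phi$, transversal at its ends and avoiding $\infty$. In the last case, let it run in the discarded part of the core. Different paths are given different endpoints.

Thicken the path to a strip of width $\eta$, the **channel**. Take the channel as a new sheet and glue its two ends to the two boundary arcs. All new boundary is assigned to the bottom. The surface remains a disc in case A and an annulus in case B.

On each surface so obtained, define a function $H$. In case A it is the Green function with pole over $\infty$. In case B it is the harmonic function equal to 0 on the bottom and 1 on the top.

**Lemma 5.2.** *The widths can be chosen so that the final surface $X$ has the following property. Whenever a closed channel runs over a core belonging to $X$, the value of $H$ at each point of the channel is strictly smaller than its value at the point of the core with the same projection.*

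**Proof.** Let $X',H'$ be the surface and function before one attachment, and let $H_\eta$ be the function after it. Let $m_\eta$ be the maximum of $H_\eta$ on the end of the channel glued to $X'$. By the maximum principle,
$$0\le H_\eta-H'\le m_\eta\ \text{ on }X',\qquad 0\le H_\eta\le m_\eta\ \text{ on the added part}.$$

Within a small fixed disc about that end, the surface is a plane domain. Each point of the end is within $O(\eta)$ of a bottom arc that reaches the boundary of the disc. By Beurling's estimate [GM, Ch. III], the boundary of the disc has harmonic measure $O(\sqrt\eta)$ at these points. Hence $m_\eta\le C\sqrt\eta\,(1+m_\eta)$, and $m_\eta\to0$.

If the new channel runs over a core, that core already belongs to $X'$, and $H'$ has a positive lower bound on it near the path. So for small $\eta$ the required inequality holds on the new channel. It also persists on the earlier channels, which are compact. **Q.E.D.**

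It follows that over every boundary point of a lens, other than a corner,
$$H(\text{point of the attached side})>H(\text{point of the free side}).\tag{5.1}$$
Indeed, the left member is positive. The right member vanishes except at the ends of channels and on the radii of the sectors at $v$. At those points either Lemma 5.2 applies, or the left member is 1 and the right member is smaller than 1.

### 5.3 The set of equal heights

**Lemma 5.3.** *The points of $L_e$ whose two preimages have equal values of $H$ form a simple arc with the same ends as $e$. Along this arc, except at a leaf, the difference of the two values has nonzero gradient.*

**Proof.** We use the classical argument of Radó and Kneser. Let $d$ be the difference of the two values. It is a harmonic function on $D=L_e$ or, if $e$ has a leaf, on the double cover $D$ of $L_e$. In both cases $D$ is simply connected and has two corners, at which $d$ vanishes. By (5.1), $d$ is positive on one side and negative on the other.

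By the maximum principle, every component of $\{d>0\}$ reaches the positive side. So this set is connected. At a zero of $d$ with vanishing gradient there would be at least four sectors of alternating sign. Joining two positive sectors within $\{d>0\}$ would give a Jordan curve enclosing a negative sector, contrary to the minimum principle.

Thus $\{d=0\}$ is a smooth one-dimensional manifold. It has no closed components, and it can leave $D$ only through the corners.

Near a corner both values of $H$ extend harmonically by reflection. Their gradients are nonzero, and one is normal to each side of the corner. So $d$ has nonzero derivatives of opposite signs along the two sides, and exactly one branch of $\{d=0\}$ enters the corner. The zero set therefore has two ends and is a single arc.

If $e$ has a leaf, $d$ is odd under the covering involution. The arc is then invariant and passes through the branch point. It projects to a simple arc ending at the leaf. **Q.E.D.**

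The closures of these arcs form a graph $G^*$. A homeomorphism supported in the closed lenses carries $G$ to $G^*$.

### 5.4 Uniformization and approximation

Map $X$ conformally onto $\{|z|\ge1\}\cup\{\infty\}$ in case A, with the point over $\infty$ going to $\infty$. In case B, map it onto $\{1\le|z|\le R\}$, with the bottom going to $|z|=1$. The height is then a positive multiple of $H$.

The projection to the $\lambda$-sphere becomes a function $B(z)$. It is continuous up to the boundary and holomorphic inside, apart from a simple pole at $\infty$ in case A. By reflection it extends univalently to a small disc about each node.

We next compute the index of $B$ at interior levels. In case A the argument principle gives
$$\operatorname{ind}(\lambda,t)=1-\#\{\text{roots in }X\text{ of height}>t\}.\tag{5.2}$$

In case B, the description of the top shows that its image, oriented as $|z|=R$, has winding number 0 on the regions $U_i$ and 1 outside their closures. So (5.2) holds outside these closures. For $\lambda\in\overline{U_i}\setminus\{v\}$, the index vanishes at levels just below the top.

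At $v$ the index is $-1$ at all interior levels. To see this, move from $v$ slightly into a sector at $v$. There the top has winding number 0, and there is exactly one root in $X$, which is close to the top.

Combining these facts with Lemmas 5.2 and 5.3, we obtain:

- for $\lambda\notin G^*$, the index vanishes at some interior level;
- at a point of $G^*$ other than a trivalent vertex, the index jumps from $-1$ to $1$ at an interior level, and the roots at that level are as in (E) or (L).

Let $Q$ be the union of the uniformized surface and small closed discs about the nodes. By Mergelyan's theorem [Ga], $B$ is a uniform limit on $Q$ of Laurent polynomials $b_n$. In case A we keep the linear term of $B$ and approximate the remainder by polynomials in $1/z$, so that $s=1$. By adding polynomials in $1/z$ of fixed degree that tend to zero, we arrange that $b_n=B$ at every node.

The two facts above give the hypotheses of Lemma 2.2, and the regularity of $b_n$, away from the trivalent vertices of $G^*$. It remains to treat those vertices.

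Let $w$ be a trivalent vertex whose nodes lie on the bottom. For $\lambda$ near $w$ and $n$ large, the equation $b_n=\lambda$ has exactly three roots in $Q$, one near each node. Their heights vanish at $w$. The gradients of these heights at $w$ converge to three nonzero vectors at mutual angles $2\pi/3$. So the largest of the three heights is nonnegative throughout a fixed neighbourhood of $w$.

At a fixed interior level the index is 1, and every other root below that level has negative height. Hence $\Lambda(b_n)$ is locally the set where the largest of the three heights is attained at least twice. This is case (Y), with coordinates converging to the one that describes $G^*$.

At the vertex $v$ of case B the same argument applies with top and bottom interchanged. The index is $-1$, and the smallest height replaces the largest.

Thus for large $n$ the symbol $b_n$ is regular, and by Lemma 2.2 its limiting spectrum has the type of $G$. By Proposition 4.1 it is stable. This completes the proof of Theorem 5.1. **Q.E.D.**

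## 6 Conclusion

We record three consequences.

- Apply Theorem 3.1, with small $\delta$, to each component of an arbitrary plane graph and take the direct sum. This gives a finite-range lattice Hamiltonian with the prescribed spectral graph and one band per component. The question of Tai and Lee therefore has a positive answer, with a single band for every connected graph.
- Limiting spectra need not have endpoints, even on open sets of symbols. Case B realizes every connected bridgeless trivalent plane graph stably, for instance the theta graph and the edge graph of a tetrahedron.
- The set $\mathcal C$ of Section 4 is the generalized Brillouin zone, which can be disconnected by [WZF]. For a regular symbol with $s=1$, the largest root traces one closed curve along the boundary of each face, and these curves are disjoint. So every number of components occurs stably, already for Hessenberg matrices.

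### 6.1 Outlook

Two questions are not treated here. We have not estimated the smallest bandwidth needed for a given graph. Also, Theorem 5.1(1) is a classification on the sphere. If an admissible plane graph has bridges but none borders the unbounded face, Theorem 3.1 realizes it, but we have not decided when it can be realized stably with that same unbounded face.
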